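\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\Def{\operatorname{Def}}
\def\Spl{\operatorname{Spl}}
\def\Ext{\operatorname{Ext}}
\def\CH{\operatorname{CH}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\wS{\widetilde{\Sigma}}
\def\wL{\widetilde{\Lambda}}
\def\oK{\overline{K}}
\def\x{\times}
\def\iso{\simeq}

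\begin{document}

\title[Constant cycle surfaces on deformations of Hilbert squares]
{Constant cycle surfaces on deformations of Hilbert squares of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: Primary 14J42, Secondary 14C25, 14D20, 14F08}

\begin{abstract}
We prove Voisin's conjecture on the existence of constant cycle Lagrangian subvarieties for every
hyperk\"ahler fourfold of $K3^{[2]}$-type carrying a line bundle of square $6b^2-4$, for some $b\geq 1$.
This covers infinitely many locally complete families of polarized fourfolds. The proof needs no
projective model. It compares rational equivalence on the fourfold with rational equivalence on an
O'Grady tenfold, and obtains the surface from a Lagrangian $\PP^5$ in the tenfold.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper is concerned with \emph{constant cycle surfaces} in complex projective hyperk\"ahler fourfolds
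$X$ of $K3^{[2]}$-type, that is, surfaces all of whose points are rationally equivalent in $X$. When $X$ is
the Hilbert square of a $K3$ surface $S$, they appear in the study of curves on $S$ with hyperelliptic
normalizations. A family of such curves of dimension at least three gives rational curves in $S^{[2]}$
that sweep out a rational surface, as a consequence of Mumford's theorem on $0$-cycles \cite{FKP,Kn}. The
examples on general $K3$ surfaces in \cite[\S\,2]{Kn} come from Lagrangian planes.

A general polarized deformation of $S^{[2]}$ is not the Hilbert square of any surface, and it contains no
plane. Pacienza asked whether constant cycle surfaces nevertheless exist on it. More generally, Voisin
\cite[Conj.~0.4]{Vo3} conjectured that on a projective hyperk\"ahler manifold of dimension $2n$, the points
whose orbit under rational equivalence has dimension at least $i$ form a set of dimension $2n-i$, for all
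$i\leq n$. For fourfolds of $K3^{[2]}$-type, the case $i=1$ follows from the uniruled divisors of Charles,
Mongardi and Pacienza \cite{CMP}. What remains is precisely the existence of a constant cycle surface.
(In \cite{Vo3} an early preprint of Charles and Pacienza is also quoted for $i=2$. As far as we know, that
statement was not retained in the published work \cite{CMP}.)

Constant cycle Lagrangian subvarieties are known to exist in moduli spaces of sheaves on $K3$ surfaces
\cite{SYZ} and in Lagrangian fibrations \cite{Lin}. These all have Picard number at least two. Among the
$20$-dimensional families of polarized fourfolds, the cases known to us are the varieties of lines on
cubic fourfolds \cite{Vo2,SY,Hu} and the double EPW sextics \cite{Fe,LV}. Both rely on an explicit
description of the general member. Such descriptions cannot be expected in large degree, since the moduli
spaces are then typically of general type \cite{GHS}.

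Our main result, Theorem \ref{thm:main}, is that \emph{Voisin's conjecture holds for every fourfold of
$K3^{[2]}$-type with a line bundle of Beauville--Bogomolov square $6b^2-4$, where $b\geq1$, or with a
primitive line bundle of divisibility two and square $6b^2-16$, where $b\geq 3$ is odd}. This settles the
conjecture for all members of infinitely many $20$-dimensional families. We do not prove it in the
remaining degrees, cf.\ \S\,\ref{ss:open}.

The idea is to look for the missing Lagrangian projective space in a larger manifold. For a polarized
fourfold $X$, the variety $\Sym^2(X)$ is the singular locus of a symplectic tenfold, whose resolution $Y$
is of O'Grady's type. The Picard number of $Y$ is one more than that of $X$, so $Y$ may contain a $\PP^5$
even when $X$ is very general. We show that this $\PP^5$ must meet the locus lying over the diagonal
$X\subset\Sym^2(X)$. It then remains to carry rational equivalence from $Y$ back to $X$. This is done in
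Theorem \ref{thm:compare}, which is valid in every degree, by interpreting the points of an open subset of
$Y$ as twisted complexes on $X$.

Several ingredients of this last step are due to others. The rank two complexes that we use were deformed
to twisted objects on deformations of $S^{[2]}$ by Markman \cite{Ma3} and by Markman and Mehrotra
\cite{MM}; we give an infinitesimal version of their construction. That the Chern character of such a
complex determines the class of a point is an idea of Marian and Zhao \cite{MZ}, based on \cite{Ma1}. When
$X$ is the variety of lines on a cubic, $Y$ is the moduli space studied in \cite{LPZ}. Other
hyperk\"ahler moduli spaces of sheaves on fourfolds are constructed in \cite{Bo,OG2}.

In Section \ref{sec:ten} we introduce the tenfolds and find the $\PP^5$. Section \ref{sec:main} contains
the comparison theorem and the proof of Theorem \ref{thm:main}. In Section \ref{sec:rem} we give a
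consequence in higher Picard number and discuss the degrees that are covered.

\section{O'Grady tenfolds and Lagrangian spaces} \label{sec:ten}

We write $q$ for the Beauville--Bogomolov form and use it to regard classes of curves as rational classes
of degree two. Let $\Lambda=\Lambda_{K3}\oplus\ZZ\delta$, with $q(\delta)=-2$, be the lattice of a fourfold
of $K3^{[2]}$-type. Let $\wL$ be obtained from $\Lambda\oplus\ZZ\sigma$, with $q(\sigma)=-6$, by adjoining
$(\delta+\sigma)/2$. This is the lattice of a manifold of OG10-type. We fix the following data:
\begin{equation} \label{eq:ass1}
\begin{gathered}
\mbox{$d$ is a positive integer and $\gamma\in\{1,2\}$, with $d\equiv 3 \bmod 4$ if $\gamma=2$;}\\
\mbox{$L\in\Lambda$ is a primitive class with $q(L)=2d$ and $q(L,\Lambda)=\gamma\ZZ$.}
\end{gathered}
\end{equation}
Polarized fourfolds of type $(d,\gamma)$ have an irreducible moduli space of dimension $20$ \cite{GHS,Ap}.

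We use three facts on manifolds $Y$ of OG10-type.
\begin{itemize}
\item[(F1)] A Hodge isometry between the second cohomology lattices of two such manifolds that takes a
K\"ahler class to a K\"ahler class comes from an isomorphism. This is the Torelli theorem \cite{Ma2},
together with the fact that the monodromy group is $O^+(\wL)$ \cite{On}.
\item[(F2)] Call a primitive class in $\Pic Y$ a \emph{wall class} if it has square $-2$ or $-4$, or has
divisibility $3$ and square $-6$ or $-24$. The K\"ahler cone is one of the chambers cut out in the positive
cone by the hyperplanes orthogonal to the wall classes \cite{MO}.
\item[(F3)] Some $Y$ contains a $\PP^5$ whose lines have class proportional to an integral class of square
$-4$ \cite[\S\,4.2]{MO}. The $\PP^5$ persists in the small deformations of $Y$ where this class remains of
type $(1,1)$ \cite{Vo1}.
\end{itemize}

We next recall O'Grady's construction \cite{OG1,LS,Ra}. Let $S$ be a $K3$ surface with $\Pic S=\ZZ H$,
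where $H$ is ample and $H^2=2e$. Set $X_0=S^{[2]}$ and let $M_0$ be the moduli space of semistable sheaves
on $S$ with Mukai vector $(2,0,-2)$. Its singular locus is $\Sym^2(X_0)$, which parametrizes the sums
$I_x\oplus I_{x'}$ of ideal sheaves. Blowing it up gives a manifold $Y_0$ of OG10-type, with exceptional
divisor
\[ \rho:\Sigma_0\longrightarrow\Sym^2(X_0). \]
Away from the diagonal $\Delta\iso X_0$ this is a smooth conic bundle, and the symplectic form of $Y_0$
restricts to the pullback of the one on the base. The locus $\Omega_0=\rho^{-1}(\Delta)$ is a bundle of
three-dimensional quadrics over $X_0$, so it has codimension three in $Y_0$. One has
$H^2(M_0,\ZZ)=H^2(X_0,\ZZ)=\Lambda$ and $H^2(Y_0,\ZZ)=\wL$, with $[\Sigma_0]=\sigma$. A class
$\alpha\in\Lambda$ on $M_0$ pulls back to $p_1^*\alpha+p_2^*\alpha$ on $X_0\x X_0$. Finally,
$H-\epsilon\delta$ is ample on $M_0$ for small $\epsilon>0$, cf.\ \cite[\S\,8.1]{HL}.

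\begin{lemma} \label{lemma:ample}
Given $d$ and $\gamma$ as in \eqref{eq:ass1}, one can choose $S$ so that $M_0$ has an ample class $L$ of
type $(d,\gamma)$.
\end{lemma}

\begin{proof}
Take a large odd integer $y$, define $e$ by $\gamma^2e=d+y^2$, and set $L=\gamma H-y\delta$. This class has
the required type. If it is not ample, some class $H-s\delta$ with $0<s\leq y/\gamma$ lies on the boundary
of the nef cone of $M_0$. By (F2), it is orthogonal to a wall class of $Y_0$ other than $\pm\sigma$. Twice
the projection of that class to $\Lambda_\QQ$ is, up to sign, of the form $w=\alpha H-\beta\delta$, where
$\alpha,\beta$ are positive integers and $q(w)=-2j$ with $0<j\leq48$. Since $e\alpha=s\beta$, the integer
$m=-q(L,w)/2=y\beta-\gamma e\alpha$ satisfies
\[ 0\leq m=\frac{(\gamma^2e-d)(e\alpha^2+j)-\gamma^2e^2\alpha^2}{y\beta+\gamma e\alpha}\leq 48\gamma. \]
Hence the discriminant $4m^2+4dj$ of $\ZZ L+\ZZ w$ is bounded independently of $y$. But it is a positive
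multiple of $4e$, which is impossible for large $y$.
\end{proof}

Fix such $S$ and $L$. By \cite[Prop.~4.5]{BL}, the locus $\Def(Y_0,\sigma)$ where $\sigma$ remains of type
$(1,1)$ is the base of the universal locally trivial deformation of $M_0$. Each $Y_t$ is obtained by
blowing up the singular locus of $M_t$. This singular locus is a locally trivial deformation of
$\Sym^2(X_0)$. The double cover $X_0\x X_0$ deforms with it and remains a product, whose factors are
exchanged by the involution. Thus the singular locus is $\Sym^2(X_t)$ for a deformation $X_t$ of $X_0$, and
we have $\Omega_t\subset\Sigma_t\subset Y_t$ and $\rho$ as above. Restriction to the diagonal identifies
the periods of $M_t$ and $X_t$. By the local Torelli theorem, $t\mapsto X_t$ therefore defines an
isomorphism
\begin{equation} \label{eq:def}
\Def(Y_0,\sigma)\iso\Def(X_0).
\end{equation}
Let $B$ be a small ball around $0$ in the divisor of $\Def(Y_0,\sigma)$ where $L$ remains of type $(1,1)$.
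For $t\in B$ the class $L$ is ample on $M_t$ and on $X_t$, and $L-\epsilon\sigma$ is ample on $Y_t$. The
pairs $(X_t,L)$ fill an open subset of their moduli space.

For the rest of this section we assume in addition that, for some positive integers $a$ and $b$,
\begin{equation} \label{eq:ass2}
\begin{cases}
3b^2-da^2=2, & \mbox{if } \gamma=1;\\
d=3b^2-8, & \mbox{if } \gamma=2.
\end{cases}
\end{equation}
Set $D=aL-b\sigma$ in the first case and $D=(L-b\sigma)/2$ in the second, where $b$ is necessarily odd and
$L\equiv\delta \bmod 2\Lambda$. In both cases $D\in\wL$ and $q(D)=-4$.

\begin{lemma} \label{lemma:nef}
Assume \eqref{eq:ass1} and \eqref{eq:ass2}. For very general $t\in B$, the nef cone of $Y_t$ is bounded by
$\sigma^\perp$ and $D^\perp$.
\end{lemma}

\begin{proof}
The lattice $\Pic Y_t$ is the saturation of $\ZZ L+\ZZ\sigma$. A wall class proportional to $xL-y\sigma$,
with $x,y>0$, is orthogonal to $L-s\sigma$ for $s=dx/3y$. We must show that $D$ gives the smallest $s$.

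Let $\gamma=1$, so that $\Pic Y_t=\ZZ L\oplus\ZZ\sigma$. It follows from \eqref{eq:ass2} that
$d\equiv1\bmod 3$, and that $d\equiv 1\bmod 8$ or $d\equiv2\bmod4$. The first congruence shows that
$3y^2-dx^2=1$ has no solution. The others show that $3y^2-dx^2=12$ forces $x$ and $y$ to be even. So all
wall classes have square $-4$ or $-6$, and at least one has square $-4$. Suppose that the first wall is
given by a class $\sigma'$ of square $-6$. The reflections in $\sigma$ and $\sigma'$ are isometries of
$\wL$, and the translates of the nef cone under the group they generate cover the positive cone. Then every
wall class has square $-6$, a contradiction. Thus the first wall is given by a class of square $-4$, namely
by the smallest solution $(a,b)$ of \eqref{eq:ass2}. We take $D$ to be defined by this solution.

Let $\gamma=2$. The wall classes are of the form $(xL-y\sigma)/2$, with $3y^2-dx^2=c\in\{4,8,12,48\}$. If
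$c=12$ or $48$, divisibility by $3$ forces $3\mid x$. As $3y^2/x^2=d+c/x^2$, the smallest $s$ corresponds to
the largest $c/x^2$. This is attained for $c=8$ and $x=1$, that is, by $D$.
\end{proof}

From now on $(a,b)$ denotes the smallest solution when $\gamma=1$. The next argument follows the usual way
of transporting extremal rays by means of monodromy, cf.\ \cite{BHT,BL}.

\begin{prop} \label{prop:p5}
Assume \eqref{eq:ass1} and \eqref{eq:ass2}. For very general $t\in B$, there is a submanifold
$\Pi\iso\PP^5$ of $Y_t$ whose lines have class $\ell$ equal to a positive integral multiple of $D$.
\end{prop}

\begin{proof}
By (F3) there is a manifold $Y^*$ containing a $\PP^5$, with $\Pic Y^*=\ZZ D^*$ and $q(D^*)=-4$, such that
the class of a line is a positive multiple of $D^*$. The multiple is integral, since $D^*$ has divisibility
one. By (F2), the K\"ahler cone of $Y^*$ is the half of the positive cone on which $D^*$ is positive. Wall
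classes have bounded square, so the walls are locally finite, also when the period varies. Hence, on every
sufficiently small deformation $Y'$ of $(Y^*,D^*)$, the hyperplane $(D^*)^\perp$ still supports a facet of
the K\"ahler cone. Moreover, $Y'$ contains a $\PP^5$.

By Eichler's criterion, the classes of square $-4$ form one orbit under $O^+(\wL)$. We may thus identify
$H^2(Y^*,\ZZ)$ with $H^2(Y_t,\ZZ)$, preserving orientations, so that $D^*=D$. The stabilizer of $D$ in
$O^+(\wL)$ acts on the period domain of $D^\perp$, a lattice of signature $(3,20)$. By \cite{Ve} (see also
\cite[\S\,3]{BL}), a period whose real plane contains no nonzero rational vector has a dense orbit. This
applies to the period of $Y_t$. So for a suitable $Y'$ there is an orientation preserving Hodge isometry
$H^2(Y',\ZZ)\to H^2(Y_t,\ZZ)$ taking $D^*$ to $D$. The Picard number is two, so exactly one chamber is
adjacent to $D^\perp$ on the side where $D$ is positive. By Lemma \ref{lemma:nef}, the isometry matches the
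ample cones. Now $Y'\iso Y_t$ by (F1).
\end{proof}

\begin{prop} \label{prop:meets}
In Proposition \ref{prop:p5}, the image of $\Pi\cap\Omega_t$ in $X_t$ has dimension at least two.
\end{prop}

\begin{proof}
We drop the index $t$. Since $L\cdot\ell>0$, the map $\Pi\to M$ is finite. As $\Omega$ has codimension
three in the smooth variety $Y$, it suffices to prove that $\Pi\cap\Omega\neq\emptyset$. Suppose the
contrary.

The symplectic form vanishes on $\Pi$, whereas isotropic subvarieties of $\Sym^2(X)\setminus\Delta$ have
dimension at most four. So $\Pi\not\subset\Sigma$, and $\Sigma$ cuts out on $\Pi$ a hypersurface of degree
$s=\sigma\cdot\ell\geq6$. Let $W$ be its support and $h$ the hyperplane class. By the Lefschetz theorem,
$W$ is simply connected and $H^2(W,\QQ)=\QQ h$. In particular, $\rho|_W$ lifts to a morphism
$(p_1,p_2):W\to X\x X$. Define $\beta_i\in H^2(X,\QQ)$ by $p_i^*\alpha=q(\beta_i,\alpha)h$. The numbers
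$q(\beta_i,L)$ are nonnegative and have sum $L\cdot\ell$. The $\beta_i$ are classes of curves, up to a
factor, so the Hodge index theorem gives
\begin{equation} \label{eq:hodge}
q(\beta_1)+q(\beta_2)\leq\frac{(L\cdot\ell)^2}{q(L)}=q(\ell)+\frac{s^2}{6}<\frac{s^2}{6}.
\end{equation}

On $\Sigma\setminus\Omega$, the normal bundle is dual to the relative tangent bundle of $\rho$, by
adjunction. Hence $c_2(Y)|_W=-s^2h^2+p_1^*c_2(X)+p_2^*c_2(X)$. The class
$c_2(X)\in H^4(X,\QQ)=\Sym^2H^2(X,\QQ)$ is $6/5$ times the tensor dual to $q$, so that
$p_i^*c_2(X)=\frac65q(\beta_i)h^2$. On the other hand, $\Pi$ is Lagrangian, whence
$c(Y)|_\Pi=(1-h^2)^6$. Together with \eqref{eq:hodge} this yields
\[ s^2-6=\tfrac65\big(q(\beta_1)+q(\beta_2)\big)<\tfrac15s^2, \]
which contradicts $s\geq6$.
\end{proof}

\section{An existence result for constant cycle surfaces} \label{sec:main}

We now only assume \eqref{eq:ass1}. Our first aim is to compare rational equivalence on $Y_t$ and on $X_t$,
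for very general $t\in B$.

Choose a holomorphic disc in $B$ through $0$ and $t$, and complete it at $0$. This gives smooth projective
schemes $\cX$ and $\cY$ over $R=\CC[[z]]$, with special fibers $X_0$ and $Y_0$. Let $\oK$ be an algebraic
closure of the fraction field of $R$. We write $X$, $Y$, $\Sigma$, $\Omega$ for the fibers over $\oK$. The
projective family over $B$ is induced from an algebraic family in whose base $B$ is Zariski dense. Both $t$
and our $\oK$-point are generic points of that base over a countable field of definition. Hence a suitable
field isomorphism $\oK\iso\CC$ takes $(X,Y,\Sigma,\rho)$ to $(X_t,Y_t,\Sigma_t,\rho)$, and we may work over
$\oK$. An index $n$ will denote an object over $R_n=R/(z^{n+1})$.

Let $\mathcal I$ be the universal ideal sheaf on $S\x X_0$. To a sheaf $E$ on $S$ we attach the complex
\[ \Phi(E)=Rp_{X_0*}R\H om(p_S^*E,\mathcal I)[1] \]
on $X_0$. Addington \cite[Thm.~3.1]{Ad} proved that the integral functor with kernel $\mathcal I$, followed
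by its right adjoint, is $\mathrm{id}\oplus[-2]$, at the level of kernels. Therefore
\begin{equation} \label{eq:ext}
\Ext^i(\Phi(E),\Phi(E'))\iso\Ext^i(E',E)\oplus\Ext^{i-2}(E',E),
\end{equation}
also in families, and $\Phi$ induces the inclusion of the first summand.

\begin{lemma} \label{lemma:chern}
Let $x\in X_0$. Then
\begin{equation} \label{eq:ch}
\ch\Phi(I_x)=e^{-\delta/2}\Big(2-\tfrac1{12}c_2(X_0)+\tfrac5{16}[\mathrm{pt}]\Big)
\end{equation}
in cohomology, and the semiregularity map
$\Ext^2(\Phi(I_x),\Phi(I_x))\to\bigoplus_iH^{i+2}(\Omega^i_{X_0})$ is injective.
\end{lemma}

\begin{proof}
Let $S_p\subset X_0$ be the surface of subschemes containing a point $p\in S$. It is the blow-up of $S$ at
$p$, and $\delta$ restricts to its canonical class. Numerically, the dual of $I_x$ is $\O_S-2\O_p$, and it
follows that $\Phi(I_x)$ is $\O+\O(-\delta)-2\O_{S_p}$. Put $\kappa=e^{\delta/2}\ch\Phi(I_x)$. By
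Riemann--Roch, $\kappa_1=\kappa_3=0$ and $\kappa_2=\delta^2/4-2[S_p]$. As $c_2(X_0)=24[S_p]-3\delta^2$, we
get $\kappa_2=-c_2(X_0)/12$. Thus $\kappa\sqrt{\td}=2+m[\mathrm{pt}]$ for some $m$, and
$4m=\chi(\Phi(I_x),\Phi(I_x))=-4$ by \eqref{eq:ext}. The Mukai vector of $\Phi(I_x)$ is therefore
\[ v=e^{-\delta/2}(2-[\mathrm{pt}]). \]
The values $\int c_2^2=828$ and $\int\sqrt{\td}=25/32$ now give \eqref{eq:ch}.

The second Hochschild cohomology group $H^2(\O)\oplus H^1(T)\oplus H^0(\wedge^2T)$ of $X_0$ maps to
$\Ext^2(\Phi(I_x),\Phi(I_x))$. By \cite{BF,CRV}, the composition with the semiregularity map is contraction
with $v$, up to the usual twists by $\sqrt{\td}$. The rank of this contraction does not change when $v$ is
multiplied by the exponential of a $(1,1)$-class. Contraction with $2-[\mathrm{pt}]$ embeds $H^2(\O)$ in
$H^2(\O)$ and $H^0(\wedge^2T)$ in $H^4(\Omega^2)$. So the semiregularity map has rank at least two. Its
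source has dimension two by \eqref{eq:ext}.
\end{proof}

The class $\delta$ does not extend to $\cX$, but its reduction modulo $2$ extends to $H^2(\cX,\mu_2)$, by
proper base change. By Gabber's theorem, the associated Brauer class is represented by a Severi--Brauer
scheme $f:\cP\to\cX$, on which it becomes trivial. The Kummer sequence then gives line bundles $\N$ on
$\cP$ and $\A$ on the special fiber $P_0$ such that $\N|_{P_0}\iso f^*\O(-\delta)\otimes\A^{2}$. Set
\[ G(E)=f^*\Phi(E)\otimes\A \quad\mbox{and}\quad G_x=G(I_x). \]
Formula \eqref{eq:ext} also holds for $G$, and the semiregularity map of $G_x$ is injective because $f^*$
is injective on cohomology. By \eqref{eq:ch}, the class $\ch G_x$ is a polynomial in Chern classes of the
bundles $\N$ and $f^*T_{\cX/R}$.

Let $\Spl$ be the algebraic space over $R$ of simple perfect complexes on the fibers of $\cP$ with
vanishing negative self-extensions \cite{Li}. We will use Grothendieck's existence theorem for such
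complexes \cite[Prop.~3.6.1]{Li}. By \eqref{eq:ext}, the functor $G$ preserves homomorphisms and first
order deformations. It therefore embeds any moduli space of simple sheaves on $S$, which is smooth by
Mukai's theorem, as an open subspace of the special fiber of $\Spl$. Let $P$ be the fiber of $\cP$ over
$\oK$.

\begin{prop} \label{prop:points}
The open subspace of $\Spl\otimes R_n$ supported on $\{G_x\}_{x\in X_0}$ is isomorphic to $\cX_n$,
compatibly with $n$. These isomorphisms come from a perfect complex $\F$ on $\cP\x_R\cP$, whose restriction
to $\{p\}\x\cP$ depends only on $x=f(p)$ and is again denoted by $G_x$.

If $x,x'\in X(\oK)$ satisfy $\ch G_x=\ch G_{x'}$ in $\CH^*(P)_\QQ$, then $x$ and $x'$ are rationally
equivalent.
\end{prop}

\begin{proof}
Call the subspace $\cX'_n$. The semiregularity theorem \cite{Pr} says that the obstruction to lifting a
perfect complex over a small extension of Artin rings is killed by the semiregularity map, provided that
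the horizontal lift of its Chern character remains in the Hodge filtration. This is the case for $G_x$, by
the expression of $\ch G_x$ just given. So the obstructions vanish and $\cX'_n$ is smooth over $R_n$.

The dimensions of $\Ext^i(I_x,I_{x'})$, for $i=0,1,2$, are $0,2,0$ if $x\neq x'$, and $1,4,1$ if $x=x'$.
Hence a local universal complex $\G$ on $\cX_n'\x_{R_n}\cP_n$ is a vector bundle of rank two away from the
points $(x,p)$ with $f(p)=x$. Near such a point it has the form
\[ \O\stackrel{u}{\longrightarrow}\O^4\stackrel{u'}{\longrightarrow}\O, \]
in degrees $-1,0,1$. On $\{x\}\x P_0$, the linear parts of $u$ and $u'$ are given by the Kodaira--Spencer
isomorphism and Serre duality. So the entries of each of them form a regular sequence defining $f^{-1}(x)$,
and their zero schemes are flat over $\cX'_n$. As $u'u=0$, the entries of $u'$ lie in the ideal generated
by those of $u$. By flatness, the two zero schemes coincide. They form a family of deformations of fibers
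of $f$, and the Hilbert scheme of these fibers is $\cX_n$. We obtain a morphism $\cX'_n\to\cX_n$. It is the
identity modulo $z$, hence an isomorphism.

The local universal complexes form a $\mathbb G_m$-gerbe over $\cX_n'$. The sheaf $\H^1(\G)$ is a line
bundle of weight one on the zero scheme above, which is a copy of $\cP_n$. It trivializes the gerbe over
$\cP_n$. This gives compatible complexes on $\cP_n\x_{R_n}\cP_n$, and they algebraize to $\F$.

The supports of $\H^1(\F)$ and $\H^1(\F^\vee)$ are determined by their formal completions. Thus, also for
$x\in X(\oK)$, the complex $G_x$ is a vector bundle of rank two outside $f^{-1}(x)$. The class
$\lambda^3[G_x]\in K_0(P)$ vanishes on that open set. By localization,
\[ \ch_4(\lambda^3[G_x])=m\,f^*[x]\quad\mbox{in }\CH^4(P)_\QQ \]
for some $m\in\QQ$, which can be computed in the cohomology of the special fiber. From
$6\lambda^3=\psi_1^3-3\psi_1\psi_2+2\psi_3$, where the $\psi_i$ are the Adams operations, and
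\eqref{eq:ch}, we find
\[ m=\int(12\kappa_4-\kappa_2^2)=\tfrac{15}4-\tfrac{23}4=-2. \]
So $\ch G_x$ determines $f^*[x]$. The map $f^*$ is injective on rational Chow groups, and $\CH_0(X)$ has no
torsion by Roitman's theorem. The last assertion follows.
\end{proof}

We turn to the tenfold. Let $U_0$ be the algebraic space of \emph{simple} semistable sheaves on $S$ with
Mukai vector $(2,0,-2)$. It is smooth, but not separated. Besides the stable sheaves, it parametrizes the
nonsplit extensions of $I_x$ by $I_{x'}$ with $x\neq x'$. These form a divisor $\wS_0$, which is a
$\PP^1$-bundle over $X_0^2\setminus\Delta$.

Near $I_x\oplus I_{x'}$, the stack of sheaves is the product of $\CC^8$ and the quotient of the cone
$\{(\xi,\eta)\in\CC^2\x\CC^2\mid \xi\cdot\eta=0\}$ by $\CC^*$, acting with weights $(1,-1)$, up to scalar
automorphisms; cf.\ \cite[\S\,1.4]{OG1} and \cite{LS}. The simple sheaves are those with
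$(\xi,\eta)\neq0$. Each of the open sets $\xi\neq0$ and $\eta\neq0$ gives a copy of the minimal resolution
of the transversal $A_1$-singularity. Hence there is an \'etale surjection
\[ \nu:U_0\longrightarrow Y_0^\circ:=Y_0\setminus\Omega_0. \]
It is an isomorphism over $Y_0\setminus\Sigma_0$. Over $\Sigma_0^\circ:=\Sigma_0\setminus\Omega_0$ it is
the double cover induced by $X_0^2\to\Sym^2(X_0)$. In particular, $H^0(U_0,\O)=\CC$. We embed $U_0$ in
$\Spl$ by means of $G$, and let $U_n$ be the open subspace of $\Spl\otimes R_n$ with the same support.

\begin{lemma} \label{lemma:smooth}
The space $U_n$ is smooth over $R_n$. The divisor $\wS_0$ extends to a divisor $\wS_n\subset U_n$ that is a
smooth conic bundle over $\cX_n^2\setminus\Delta$.
\end{lemma}

\begin{proof}
For $x\neq x'$, the groups $\Ext^i(G_x,G_{x'})$ have dimensions $0,2,0$ for $i=0,1,2$, by \eqref{eq:ext}.
So the relative $\Ext^1$ is locally free on $\cX_n^2\setminus\Delta$ and commutes with base change. Let
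$\wS_n$ be its projectivization. The universal extension defines a morphism $\wS_n\to U_n$, which is a
closed immersion because it is one modulo $z$. It remains to prove that $U_n$ is smooth.

Suppose this is known for $n$. Take an affine \'etale chart $V_n\to U_n$ with a universal complex, and a
smooth lifting $V_{n+1}$ of $V_n$. The obstruction to extending the complex over $V_{n+1}$ is a section
over $V_0$ of the relative $\Ext^2$ sheaf. Any two liftings of $V_n$ are isomorphic, so these sections glue
over $U_0$. By \eqref{eq:ext} and Serre duality on $S$, the relative $\Ext^2$ sheaf is
$\O_{U_0}\oplus\O_{U_0}$. The obstruction is therefore \emph{constant}. It vanishes at the points of
$\wS_0$, since $\wS_{n+1}$ provides $R_{n+1}$-points of $U_{n+1}$ through them. Hence it is zero. The
resulting morphisms $V_{n+1}\to U_{n+1}$ are \'etale, by the fiberwise criterion of flatness, so $U_{n+1}$
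is smooth.
\end{proof}

\begin{prop} \label{prop:formal}
The morphism $\nu$ extends to compatible \'etale morphisms $U_n\to\cY_n$, under which $\wS_n$ is the
inverse image of $\Sigma_n$, compatibly with the projections to $\Sym^2(\cX_n)$.
\end{prop}

\begin{proof}
Let $\T=T_{Y_0^\circ}(-\log\Sigma_0^\circ)$, so that $\nu^*\T=T_{U_0}(-\log\wS_0)$. A first order
deformation of the pair $(U_0,\wS_0)$ induces one of the base of the conic bundle $\wS_0$. We claim that
the resulting map
\begin{equation} \label{eq:inj}
H^1(U_0,\nu^*\T)\longrightarrow H^1(X_0^2\setminus\Delta,T)
\end{equation}
is injective.

Let $F$ be a fiber of $\rho$ in $\Sigma_0^\circ$. Then $\T|_F$ is an extension of
$T_{\Sigma_0}|_F=\O(2)\oplus\O^8$ by $\O$. The extension does not split over $\O(2)=T_F$, because its class
there is $\Sigma_0\cdot F=-2$. So $\T|_F\iso\O(1)^2\oplus\O^8$, and $\T(j\Sigma_0)|_F$ has no sections for
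$j\geq1$. It follows that the first local cohomology group of $\T$ along $\Sigma_0^\circ$ vanishes, and so
does that of $\nu^*\T$ along $\wS_0$. Thus $H^1(Y_0^\circ,\T)$ and $H^1(U_0,\nu^*\T)$ are the kernels of
the maps from $H^1(Y_0\setminus\Sigma_0,T)$ to the respective second local cohomology groups. The map
$\nu^*$ between the latter groups is injective, as $\nu$ is a finite \'etale cover on infinitesimal
neighborhoods of the divisors. We conclude that
\[ H^1(U_0,\nu^*\T)=H^1(Y_0^\circ,\T)\subset H^1(Y_0^\circ,T)=H^1(Y_0,T). \]
Here the inclusion holds because the normal bundle of $\Sigma_0^\circ$ has no sections, and the last
equality because $\Omega_0$ has codimension three. For the same reason $H^2(Y_0,\O)$ injects into
$H^2(Y_0^\circ,\O)$. So $\O(\Sigma_0)$ extends to the first order deformations of $Y_0$ in this subspace,
that is, they are tangent to $\Def(Y_0,\sigma)$. Now \eqref{eq:inj} is the differential of \eqref{eq:def},
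followed by the injection $H^1(X_0,T)\to H^1(X_0^2,T)=H^1(X_0^2\setminus\Delta,T)$. The claim follows.

Being \'etale, $\nu$ extends uniquely to an \'etale morphism $U'_n\to\cY_n$. The inverse image $\wS_n'$ of
$\Sigma_n$ is a conic bundle over $\cX_n^2\setminus\Delta$. Suppose that we have identified
$(U_{n-1},\wS_{n-1})$ with $(U'_{n-1},\wS'_{n-1})$, extending the identity of $U_0$. The induced
automorphism of $\cX^2_{n-1}\setminus\Delta$ is trivial, since $X_0^2\setminus\Delta$ has no vector fields.
The two liftings $(U_n,\wS_n)$ and $(U'_n,\wS'_n)$ differ by an element of $H^1(U_0,\nu^*\T)$. Its image
under \eqref{eq:inj} is zero, because the two conic bundles have the same base. So the element is zero and
the identification extends to level $n$.
\end{proof}

We can now pass from the formal neighborhood of the special fiber to the generic fiber.

\begin{thm} \label{thm:compare}
Assume \eqref{eq:ass1} and let $t\in B$ be very general. If two points of $\Omega_t$ are rationally
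equivalent in $Y_t$, then their images are rationally equivalent in $X_t$.
\end{thm}

\begin{proof}
We work over $\oK$. We will construct a correspondence $\Gamma\in\CH^*(Y\x P)_\QQ$ such that
\begin{equation} \label{eq:gamma}
\Gamma_*[w]=\ch G_x+\ch G_{x'}\quad\mbox{for all $w\in\Sigma(\oK)$, where $\rho(w)=x+x'$.}
\end{equation}
For $w\in\Omega(\oK)$ the right hand side is $2\ch G_x$, so the theorem will follow from Proposition
\ref{prop:points}.

Fix a relative projective embedding of $\cY$ of high degree. By Serre vanishing and the Koszul complex,
$H^0(C_0,T_{Y_0}|_{C_0})=0$ for every smooth curve $C_0$ that is a linear section of $Y_0$. Call a linear
curve section $C\subset Y$ \emph{good} if its linear space specializes to one cutting out a smooth curve
$C_0$ that is disjoint from $\Omega_0$ and not contained in $\Sigma_0$.

Let $C$ be good. It has a smooth model $\mathcal C$ over a finite extension $R'$ of $R$. Lift
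$C_0\to Y_0^\circ$ to $U_0$, by choosing a local branch of $\nu$ at each point of $C_0\cap\Sigma_0$. By
Proposition \ref{prop:formal}, this lifting extends uniquely to all infinitesimal neighborhoods of $C_0$ in
$\mathcal C$. These have trivial Brauer group, and line bundles lift from each to the next. The liftings
are therefore given by compatible families of complexes, which algebraize to a perfect complex on
$\mathcal C\x_R\cP$. Let $\G_C$ be its restriction to $C\x P$ and $s_C:C\to\Spl_{\oK}$ the classifying
morphism. They have the following properties.
\begin{itemize}
\item[(a)] If $y\in C(\oK)$ specializes to a point outside $\Sigma_0$, then $s_C(y)$ depends only on $y$,
and not on $C$.
\item[(b)] If $w\in C\cap\Sigma$ and $\rho(w)=x+x'$, then $\G_C|_{\{w\}\x P}$ is an extension of $G_x$ and
$G_{x'}$, in some order.
\item[(c)] The space $\Spl_{\oK}$ is smooth along $s_C(C)$, and $H^0(C,s_C^*T_{\Spl})=0$.
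\end{itemize}
Indeed, (a) and (b) hold for the formal completions, by Proposition \ref{prop:formal}, and hence hold by
the existence theorem. Property (c) follows from Lemma \ref{lemma:smooth} and semicontinuity.

Let $k\subset\oK$ be a countable algebraically closed field over which $X$, $Y$, $\Sigma$, $\rho$, $P$,
$\F$ and the projective embedding are defined. Choose a triple $(y,C,C')$ with $y\in C\cap C'$ that is
generic over $k$, and such that $C$ and $C'$ are good and $y$ specializes outside $\Sigma_0$. This is
possible because the scheme of triples is smooth over $R$, and its special fiber is not covered by the
specializations of countably many proper subvarieties.

By (c), the morphism $s_C$ is rigid, so it is defined over the algebraic closure of the field $k([C])$ of
definition of $C$. The same holds for $C'$. By (a), the point $s_C(y)=s_{C'}(y)$ is algebraic over both
$k(y,[C])$ and $k(y,[C'])$. These fields are algebraically independent over $k(y)$, so the point is
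algebraic over $k(y)$. Hence the closure $Y'$ over $k$ of $(y,s_C(y))$ in $Y\x\Spl$ is generically finite
over $Y$. It contains the graph of $s_C$, as $y$ is a generic point of $C$ over $k([C])$. But by Bertini's
theorem, the inverse image of the generic linear section $C$ in a dense open subset of $Y'$ is irreducible.
So $Y'\to Y$ has degree one. We have found a rational map $s:Y\dashrightarrow\Spl$, defined over $k$, that
restricts to $s_C$ on $C$.

Over a finite \'etale cover of a dense open subset of $Y$, the map $s$ is given by a family of complexes.
Push its Chern character forward, divide by the degree of the cover, and extend the result to a cycle
$\Gamma$ on $Y\x P$, defined over $k$. Then $\Gamma_*[c]=\ch(\G_C|_{\{c\}\x P})$ for all but finitely many
$c\in C$. Any point of $C$ is linearly equivalent to a divisor avoiding the exceptions, so this holds for
all $c\in C$. By (b), we get \eqref{eq:gamma} for the points of $C\cap\Sigma$. These are generic points of
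$\Sigma$ over $k$. Both sides of \eqref{eq:gamma} are given by correspondences defined over $k$, so
\eqref{eq:gamma} holds for every $w$, by specialization.
\end{proof}

To reach the special members of our families we use the following standard fact.

\begin{lemma} \label{lemma:special}
Consider a smooth proper family of projective hyperk\"ahler fourfolds over a connected complex manifold
$T$. If the very general fiber over some nonempty open subset contains a constant cycle surface, then every
fiber does.
\end{lemma}

\begin{proof}
It suffices to see that, locally on $T$, the fibers with this property lie over a countable union of closed
analytic subsets. As the fibers are K\"ahler, the relative cycle spaces have countably many components,
which are proper over $T$ after shrinking. Two points $x,x'$ of a fiber are rationally equivalent if and
only if a chain of rational curves in some symmetric product joins $x+\zeta$ to $x'+\zeta$, for an
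effective $0$-cycle $\zeta$. So the pairs of rationally equivalent points form a countable union of closed
analytic sets $Q_j$. An irreducible surface $Z$ is a constant cycle surface exactly when $Z\x Z\subset Q_j$
for some $j$. For each $j$ this is a closed analytic condition on the support of a cycle, and we conclude
by properness.
\end{proof}

\begin{thm} \label{thm:main}
Let $X$ be a projective hyperk\"ahler fourfold of $K3^{[2]}$-type. Assume that $X$ has a line bundle $A$
such that either
\begin{itemize}
\item[(i)] $q(A)=6b^2-4$ for an integer $b\geq1$; or
\item[(ii)] $A$ is primitive of divisibility two and $q(A)=6b^2-16$ for an odd integer $b\geq3$.
\end{itemize}
Then $X$ contains a constant cycle surface. Consequently, Voisin's conjecture \cite[Conj.~0.4]{Vo3} holds
for $X$.
\end{thm}

\begin{proof}
Write $A=aL$ with $L$ primitive of square $2d$. In case (i) we have $3b^2-da^2=2$. This gives
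$d\not\equiv3\bmod4$, so that $L$ has divisibility one. Thus \eqref{eq:ass1} and \eqref{eq:ass2} hold in
both cases.

Let $t\in B$ be very general and let $\Pi\subset Y_t$ be as in Proposition \ref{prop:p5}. All points of
$\Pi\iso\PP^5$ are rationally equivalent in $Y_t$. By Theorem \ref{thm:compare}, all points of the image of
$\Pi\cap\Omega_t$ are rationally equivalent in $X_t$. By Proposition \ref{prop:meets}, this image contains
a surface.

The moduli space of polarized fourfolds of type $(d,\gamma)$ is irreducible, so all its members contain a
constant cycle surface, by Lemma \ref{lemma:special}. On a very general small deformation of $(X,L)$, one
of $\pm L$ is ample. A second application of Lemma \ref{lemma:special} gives a constant cycle surface in
$X$.

Finally, $X$ contains a uniruled divisor by \cite{CMP}. So the set of points with orbit of dimension at
least $i$ has dimension at least $4-i$, for $i=1,2$. The opposite inequality is \cite[Thm.~1.3]{Vo3}.
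\end{proof}

\section{Further remarks} \label{sec:rem}

The line bundle in Theorem \ref{thm:main} need not be ample. In higher Picard number, this reduces the
hypothesis to congruence conditions.

\begin{cor} \label{cor:rank}
Let $X$ be a projective hyperk\"ahler fourfold of $K3^{[2]}$-type with Picard number at least three. Assume
that the equation $q(A)=6b^2-4$, with $A\in\Pic X$ and $b\in\ZZ$, is solvable modulo every positive
integer. Then Voisin's conjecture holds for $X$.
\end{cor}

\begin{proof}
The form $q(A)-6b^2$ is indefinite and has at least four variables. By \cite[Ch.~9, Thm.~1.5]{Ca}, it
represents $-4$ over $\ZZ$, and the solution can be taken close to any given $p$-adic one. Choose the
latter with $b\neq0$, and apply Theorem \ref{thm:main}(i).
\end{proof}

\subsection{The first degrees} \label{ss:first}
For $\gamma=1$, condition \eqref{eq:ass2} holds for all $d=3b^2-2$, that is, for
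\[ d=1,\ 10,\ 25,\ 46,\ 73,\ 106,\ \ldots \]
It also holds for further values, such as $d=58$ with $(a,b)=(5,22)$. The case $d=1$ is that of double EPW
sextics, where the conclusion was known \cite{Fe,LV}. For $d\geq12$ the moduli space is of general type
\cite{GHS}, so Theorem \ref{thm:main} applies to infinitely many families that admit no unirational
parametrization.

For $\gamma=2$ we get $d=19,67,139,\ldots$ The first of these families contains the varieties of sums of
powers of cubic fourfolds \cite{IR}.

\subsection{The remaining degrees} \label{ss:open}
Condition \eqref{eq:ass2} was used only in Section \ref{sec:ten}. Theorem \ref{thm:compare} shows that, in
every degree, Voisin's conjecture follows once $Y_t$ contains a constant cycle subvariety whose
intersection with $\Omega_t$ has two-dimensional image in $X_t$. For most $d$ the lattice $\Pic Y_t$ has no
class of square $-4$, and we do not know how to produce such a subvariety. We also make no claim that the
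surfaces of Theorem \ref{thm:main} are rational. Whether the very general member of these families contains
a rational surface, as Hilbert squares do, is a stronger question that our method leaves open.

\end{document}
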